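# A secondary term for the 3-isogeny Selmer groups of the curves $y^2=x^3+k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava, Elkies and Shnidman evaluated the sum of the sizes of the 3-isogeny Selmer groups of $y^2=x^3+k$ over $|k|\le X$, with error $o(X)$. We prove that there is a negative secondary term of order $X^{5/6}$ and that the remaining error is $O(X^{23/32+\varepsilon})$. The secondary coefficient is an explicit infinite sum of values $L(1/3,\psi)$ over cubic Dirichlet characters. The main tool is a mean value theorem for quadratic twists of Shintani zeta functions, uniform in the local conditions.

## 1. Introduction

For a nonzero integer $k$, let $E_k$ be the curve $y^2=x^3+k$, let $\phi_k:E_k\to E_{-27k}$ be its natural 3-isogeny, and put $S(k)=|\mathrm{Sel}_{\phi_k}(E_k)|$.

### Previous results

The main theorem of Bhargava, Elkies and Shnidman [BES] is
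$$\sum_{0<\pm k\le X}S(k)=A^\pm X+o(X),\qquad A^+=1.7088\ldots,\quad A^-=3.1265\ldots. \tag{1.1}$$
They also allow congruence conditions on $k$. Analogous averages over number fields were found by Bhargava, Klagsbrun, Lemke Oliver and Shnidman [BKLS] for quadratic twists of abelian varieties, and by Shnidman and Weiss [SW] for cyclotomic twists. These results concern the leading term. To my knowledge, $o(X)$ has remained the best error term in (1.1).

Secondary terms are known in related problems. For cubic fields, and for 3-torsion in quadratic class groups, they are due to Bhargava–Shankar–Tsimerman [BST] and Taniguchi–Thorne [TT1]. Bhargava, Taniguchi and Thorne [BTT] reduced the error to $O(X^{2/3+\varepsilon})$, and Ahlquist [A] has gone slightly below $2/3$ for cubic fields. Shankar and Taniguchi [ST] obtained secondary terms for the 2-Selmer groups of all elliptic curves ordered by height.

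### New results

**Theorem 1.** *For every $\varepsilon>0$,*
$$\sum_{0<\pm k\le X}S(k)=A^\pm X+B^\pm X^{5/6}+O_\varepsilon\big(X^{23/32+\varepsilon}\big).$$
*Here $B^-=\sqrt3\,B^+<0$, and*
$$B^+=\frac{2^{11/3}\pi^2}{15\,\Gamma(2/3)^3}\sum_{\psi^3=1}L(1/3,\psi)\prod_pJ_p(\psi). \tag{1.2}$$
*The sum is over primitive Dirichlet characters of order 1 or 3 and converges absolutely. The factors $J_p(\psi)$ are given in (7.2) and (7.3).*

Thus the average of $S(k)$ approaches its limit from below, at the exact rate $X^{-1/6}$. Subtracting two instances of Theorem 1 shows that the average also tends to $A^\pm$ on the short intervals $X<\pm k\le X+X^{\delta}$, for any $\delta>23/32$.

We prove a more general statement. Let $P$ be a finite set of primes containing 2 and 3. Call $w(k)=\prod_pw_p(k)$ an *admissible weight* if the functions $w_p:\mathbb Z_p\setminus\{0\}\to\mathbb C$ satisfy $|w_p|\le1$ and:

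* for $p\in P$, $w_p$ is invariant under multiplication by an open subgroup $\mathcal U_p\subset\mathbb Z_p^\times$;
* for $p\notin P$, $w_p(k)$ depends only on $v_p(k)$ and on whether $k$ is a square in $\mathbb Q_p$, and $w_p(k)=1$ if $v_p(k)\le1$.

An example is the indicator function of the $m$-th-power-free integers in an arithmetic progression, for any $m\ge2$.

Let $h_3(D_0)$ be the size of the 3-torsion of the class group of $\mathbb Q(\sqrt{D_0})$. Fix $\theta\in[0,1/2]$ such that
$$\sum_{|D_0|\le Y}h_3(D_0)^2\ll_\varepsilon Y^{1+\theta+\varepsilon}, \tag{1.3}$$
where $D_0$ runs over fundamental discriminants. The first moment of $h_3$ is $O(Y)$ by [DH]. The fourth moment is $O(Y^{11/6+\varepsilon})$ by Heath-Brown and Pierce [HP, Theorem 1.2] and Scholz reflection. By Hölder's inequality, **(1.3) holds unconditionally with $\theta=5/18$.**

**Theorem 2.** *For every admissible weight $w$ there are constants $A^\pm(w)$ and $B^\pm(w)$, given by (6.3), such that*
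$$\sum_{0<\pm k\le X}w(k)S(k)=A^\pm(w)X+B^\pm(w)X^{5/6}+O\Big(X^{1-\frac1{3+2\theta}+\varepsilon}\Big).$$
*The implied constant depends only on $\varepsilon$, $\theta$, $P$ and the $\mathcal U_p$.*

The value $\theta=5/18$ gives the exponent $23/32$. The conjectured value $\theta=0$ would give $2/3$.

### Method

We write Selmer elements as curves $f(x,y)=nz^3$, where $f$ corresponds to a maximal cubic ring. We then sieve with Shintani zeta functions, as in [TT1, BTT]. Two features prevent a direct appeal to those papers.

First, solubility at each totally ramified prime $p\equiv1\pmod 3$ is a cubic residue condition. This produces the infinite sum in (1.2). That cubic characters contribute to the pole at $5/6$ goes back to Datskovsky and Wright [DW].

Second, solubility at the primes dividing $n$ involves the quadratic character of the discriminant. The Fourier transform of this character is too large for term-by-term estimates to give our error term. We separate it from the other local conditions (§4) and average over it with the large sieve (§5). Cancellation between sieve terms is also used in [A], where it comes from zeros of Artin $L$-functions.

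Throughout, $\varepsilon$ may change from line to line. We often use that $C^{\omega(r)}\ll r^\varepsilon$, and that only $O((Mr)^\varepsilon)$ integers up to $M$ are composed of primes dividing $r$.

## 2. Selmer elements and maximal forms

Let $V$ be the space of binary cubic forms $f=ax^3+bx^2y+cxy^2+dy^3$, with the usual discriminant $\Delta$. The group $\mathrm{GL}_2$ acts by $(\gamma f)(x,y)=f((x,y)\gamma)/\det\gamma$, so that $\Delta(\gamma f)=(\det\gamma)^2\Delta(f)$. Put $\Gamma=\mathrm{SL}_2(\mathbb Z)$.

We recall some standard facts; see [BST, TT2]. The $\mathrm{GL}_2$-orbits of forms correspond to cubic rings, and stabilizers correspond to automorphism groups. For $\alpha\in\mathbb P^1(\mathbb F_p)$ let
$$\Lambda_\alpha=\{f\in V(\mathbb Z_p):\ \nabla f(\alpha)\equiv0\bmod p,\ \ f(\alpha)\equiv0\bmod p^2\}.$$
For $\alpha=(1:0)$ this means $p^2\mid a$ and $p\mid b$. A form is maximal at $p$ exactly when it lies neither in $pV(\mathbb Z_p)$ nor in any $\Lambda_\alpha$.

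A maximal form has one of the splitting types $(111),(12),(3),(1^21),(1^3)$ modulo $p$. The measures of these five sets are $(1-p^{-1})(1-p^{-2})$ times
$$\tfrac16,\quad\tfrac12,\quad\tfrac13,\quad p^{-1},\quad p^{-2}. \tag{2.1}$$
For $p\ge5$, the values of $v_p(\Delta)$ on them are $0,0,0,1,2$. Maximal forms have $v_2(\Delta)\le3$ and $v_3(\Delta)\le5$. Nonmaximal forms have $p^2\mid\Delta$.

**Lemma 3.** *$S(k)$ is the number of pairs $(n,f)$, with $n\in\mathbb Q_{>0}$ and $f\in\Gamma\backslash V(\mathbb Z)$ maximal at every prime, such that $n^2\Delta(f)=4k$ and the curve $f(x,y)=nz^3$ has a point over every $\mathbb Q_p$.*

*Proof.* By [BES, §5], $\mathrm{Sel}_{\phi_k}(E_k)$ is in bijection with the $\mathrm{SL}_2(\mathbb Q)$-orbits of forms $F\in V(\mathbb Q)$ with $\Delta(F)=4k$ for which $z^3=F(x,y)$ is everywhere locally soluble. (Apply their theorem to $-k/27$; their reduced discriminant is $-\Delta/27$.) Solubility over $\mathbb R$ is automatic.

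Write $F=\gamma f$ with $f$ maximal and $\det\gamma=n>0$. An isomorphism of étale algebras preserves maximal orders. So a rational matrix carrying one maximal form to another lies in $\mathrm{GL}_2(\mathbb Z)$. Hence the orbit of $F$ determines, and is determined by, $n$ and $\Gamma f$. Finally, $z^3=F(x,y)$ is isomorphic to $nz^3=f(x,y)$. ∎

**Lemma 4.** *Let $f\in V(\mathbb Z_p)$ be maximal, let $n\in\mathbb Q_p^\times$, and let $C$ be the curve $f(x,y)=nz^3$ over $\mathbb Q_p$.*

(a) *If $f$ has a simple root in $\mathbb P^1(\mathbb F_p)$, then $C$ is soluble.*

(b) *If $f$ has type $(3)$, then $C$ is soluble if and only if $3\mid v_p(n)$.*

(c) *Let $f$ have type $(1^3)$ and $p\ne3$. Up to $\mathrm{SL}_2(\mathbb Z_p)$, write $f=ax^3+p(bx^2y+cxy^2+dy^3)$ with $a,d$ units. Then $C$ is soluble if and only if $n/a$ or $n/(pd)$ is a cube.*

(d) *Let $f$ have type $(1^3)$ and $p=3$. Up to $\mathrm{SL}_2(\mathbb Z_3)$, write $f=a(x^3+3bx^2y+3cxy^2+3dy^3)$ with $a,d$ units. Then $C$ is soluble if and only if $n/a$ agrees, modulo cubes, with*
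$$1+3\big((b+d)t+ct^2\big)\quad\text{or}\quad3(d+3ct)\qquad\text{for some }t\in\{0,1,2\}.$$

*Proof.* In (a), lift the root and take $z=0$.

In (b), $f$ takes unit values on primitive vectors, which gives necessity. For sufficiency we may assume that $n$ is a unit. If $p\ne3$, the reduction of $C$ is a smooth plane cubic, so it has a point, and the point lifts. If $p=3$, the derivative of $f(t,1)$ is nonzero modulo 3 and of degree at most 1. So it is a unit at some $t_0$. Then $f(t,1)$ takes every value in $f(t_0,1)(1+3\mathbb Z_3)$, and this set meets every class of units modulo cubes.

For (c) and (d), evaluate $f(1,t)$ and $f(pt,1)$ for $t\in\mathbb Z_p$. The elements of $1+p\mathbb Z_p$ are cubes if $p\neq3$, and those of $1+9\mathbb Z_3$ are cubes. ∎

Extend $w_p$ by zero to $\mathbb Q_p$, and define
$$\Phi_p(f,n)=w_p\big(n^2\Delta(f)/4\big)\cdot\mathbf 1[f\text{ is maximal at }p]\cdot\mathbf 1[f=nz^3\text{ is soluble over }\mathbb Q_p].$$
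The bounds on $v_p(\Delta)$ and Lemma 4(c) show that $\prod_p\Phi_p(f,n)=0$ unless $9n\in\mathbb Z$. From now on, global sums over $n$ run through $\frac19\mathbb Z_{>0}$.

For $p\in P$, the function $\Phi_p(\cdot,n)$ is invariant under $\{\gamma\in\mathrm{GL}_2(\mathbb Z_p):\det\gamma\in\mathcal U_p^3\}$. This group has finitely many orbits on the maximal forms, each compact and open. So $\prod_{p\in P}\Phi_p(\cdot,n)$ is periodic modulo an integer $N_0$ that is composed of primes in $P$ and independent of $n$.

For $p\notin P$ and $v_p(n)\ge0$, the function $\Phi_p(\cdot,n)$ is periodic modulo $p^2$ by Lemma 4. It is invariant under
$$H_p=\{\gamma\in\mathrm{GL}_2(\mathbb Z_p):\det\gamma\text{ is a cube}\}.$$
If moreover $v_p(n)=0$, then $\Phi_p(f,n)=1$ whenever $p^2\nmid\Delta(f)$.

For squarefree $\ell$ prime to $n$ and to $P$, put
$$\Phi_{n,\ell}(f)=\prod_{p\in P\text{ or }p\mid n}\Phi_p(f,n)\ \prod_{p\mid\ell}\big(\Phi_p(f,n)-1\big).$$
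Then, for $\Delta(f)\neq0$,
$$\prod_p\Phi_p(f,n)=\sum_\ell\Phi_{n,\ell}(f),\qquad|\Phi_{n,\ell}|\le2^{\omega(\ell)}\mathbf 1_{\ell^2\mid\Delta}. \tag{2.2}$$

## 3. Class numbers and zeta functions

### 3.1 Class numbers

Let $h(D)$ be the number of $\Gamma$-orbits on $V(\mathbb Z)$ of discriminant $D\ne0$. Write $D=D_0t^2$ with $D_0$ fundamental or 1. Let $g(t)$ be the largest integer whose cube divides $t$. Then
$$h(D)\ll t^\varepsilon g(t)\,h_3(D_0). \tag{3.1}$$
To see this, note that a cubic ring of discriminant $D$ has some index $i$ in the maximal order of an étale algebra $L$ of discriminant $D_0c^2$, where $ci=t$. By class field theory there are $O(3^{\omega(c)}h_3(D_0))$ such algebras. By [DW], the orders in $L$ are counted by index by the Dirichlet series $\zeta_L(s)\zeta(2s)\zeta(3s-1)/\zeta_L(2s)$. Its $i$-th coefficient is $O(i^\varepsilon g(i))$.

For $v\ge0$ put
$$v^\flat=2\lfloor v/2\rfloor,\qquad\beta(v)=v^\flat-2\lfloor v/6\rfloor.$$
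Let $\ell$ and $r$ be odd and squarefree, and prescribe integers $v_p\ge0$ for $p\mid r$. Then
$$\sum_{|D|\le Y,\ \ell^2\mid D}h(D)\ll Y\ell^{-2+\varepsilon}, \tag{3.2}$$
$$\sum_{\substack{|D|\le Y\\v_p(D)=v_p\ (p\mid r)}}h(D)^2\ll Y^{1+\theta+\varepsilon}\prod_{p\mid r}p^{-\beta(v_p)-\theta v_p^\flat}. \tag{3.3}$$
For (3.2), sum (3.1) over $D_0$ using [DH], and then over the multiples $t$ of $\ell$. For (3.3), write $t=t_1t_2$ with $t_1^2=\prod p^{v_p^\flat}$ and $(t_2,r)=1$. Then $g(t)\le t_2^{1/3}\prod p^{\lfloor v_p/6\rfloor}$. Sum over $D_0$ using (1.3); the remaining sum over $t_2$ converges.

### 3.2 Shintani zeta functions

Let $\Phi$ be a $\Gamma$-invariant function on $V(\mathbb Z)$ that is periodic modulo $N$. Write $\Gamma_f$ for the stabilizer of $f$, and put
$$\xi^\pm(s,\Phi)=\sum_{f\in\Gamma\backslash V(\mathbb Z),\ \pm\Delta(f)>0}\frac{\Phi(f)}{|\Gamma_f|\,|\Delta(f)|^s}.$$
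Let $V^*\subset V(\mathbb Z)$ consist of the forms whose middle coefficients are divisible by 3. It is dual to $V(\mathbb Z)$ under
$$[f,f']=da'-cb'/3+bc'/3-ad',$$
and $[\gamma f,\gamma f']=\det\gamma\cdot[f,f']$. We use the unitary Fourier transform
$$\Phi^\vee(f')=N^{-2}\sum_{f\bmod N}\Phi(f)\,e^{2\pi i[f,f']/N}.$$
Define $\xi^{*\pm}$ like $\xi^\pm$, summing over $V^*$.

The following facts are due to Shintani [Sh] and F. Sato; see [TT2, Theorems 1.2 and 4.3] and [BTT, §2]. The functions $\xi^\pm$ are holomorphic apart from at most simple poles at $1$ and $5/6$, and have polynomial growth in vertical strips. As vectors indexed by the sign,
$$\xi(s,\Phi)=N^{2-4s}G(s)\,\xi^*(1-s,\Phi^\vee), \tag{3.4}$$
where
$$G(1-s)=\frac{3^{6s-2}}{2\pi^{4s}}\Gamma(s)^2\Gamma(s-\tfrac16)\Gamma(s+\tfrac16)\begin{pmatrix}\sin2\pi s&\sin\pi s\\3\sin\pi s&\sin2\pi s\end{pmatrix}.$$
For $|\operatorname{Re}s|\le1/2$, the matrix $G(s)$ is holomorphic, and Stirling's formula gives $G(s)\ll(1+|s|)^{2-4\operatorname{Re}s}$.

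Write $\mathcal A^\pm(\Phi)$ and $\mathcal B^\pm(\Phi)$ for the residues at $1$ and $5/6$. Shintani found that $\mathcal B^\pm(1)=\gamma^\pm\zeta(1/3)$, where
$$\gamma^+=\frac{2\pi^2}{9\,\Gamma(2/3)^3},\qquad\gamma^-=\sqrt3\,\gamma^+.$$

We need the residue at $5/6$ for general $\Phi$. Let $\nu(a)$ be the mean of $\Phi$ over the forms with leading coefficient $a$. Since $\nu$ is periodic, $L_\Phi(s)=\sum_{a\ge1}\nu(a)a^{-s}$ continues to $\mathbb C$ with at most a simple pole at 1. The next lemma is a form of the residue formulas in [DW, TT2]. We include a proof by the slicing method of [BST].

**Lemma 5.** $\mathcal B^\pm(\Phi)=\gamma^\pm L_\Phi(1/3)$.

*Proof.* Implied constants in this proof may depend on $\Phi$. Choose a nonzero, nonnegative, $\mathrm{SO}_2$-invariant function $\varphi\in C_c^\infty(\{\pm\Delta>0\})$, and put
$$I(\lambda)=\int_{\Gamma\backslash\mathrm{SL}_2(\mathbb R)}\sum_f\Phi(f)\varphi(\lambda^{-1}g^{-1}f)\,dg.$$
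Unfolding gives $I(\lambda)=\sum_{\Gamma f}\Phi(f)|\Gamma_f|^{-1}W(\pm\Delta(f)/\lambda^4)$. Here $W\in C_c^\infty(0,\infty)$ is nonzero, nonnegative and independent of $\Phi$. Writing a tilde for the Mellin transform, we get
$$I(\lambda)=\widetilde W(1)\mathcal A^\pm(\Phi)\lambda^4+\widetilde W(5/6)\mathcal B^\pm(\Phi)\lambda^{10/3}+O(\lambda^2).$$

Now integrate over the standard fundamental domain, with torus coordinate $t\gg1$. The measure projects to $m(t)t^{-2}dt/t$, where $m$ is bounded and $m(t)=1$ for $t\ge1$. The coefficients $a,b,c,d$ vary on the scales $\lambda t^{-3},\lambda t^{-1},\lambda t,\lambda t^3$.

If $a\ne0$, then $t\ll\lambda^{1/3}$. By Poisson summation, the sum over $b,c,d$ may be replaced by an integral with negligible error. Put $\varphi_1(a)=\int\varphi\,db\,dc\,dd$. Since $\nu$ and $\varphi_1$ are even, these terms contribute
$$2\lambda^3\int m(t)\sum_{a\ge1}\nu(a)\varphi_1\Big(\frac{at^3}\lambda\Big)dt=\frac{2\lambda^3}{2\pi i}\int_{(2)}L_\Phi(s)\widetilde\varphi_1(s)\lambda^s\Big(\int m(t)t^{-3s}dt\Big)ds.$$
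The inner integral is $1/(3s-1)$ plus an entire function. Moving to $\operatorname{Re}s=\varepsilon$ gives a multiple of $\lambda^4$, plus
$$\tfrac23\widetilde\varphi_1(1/3)L_\Phi(1/3)\lambda^{10/3}+O(\lambda^{3+\varepsilon}).$$

If $a=0$, then $b\ne0$. Poisson summation in $c,d$ gives
$$2\lambda^2\int m(t)\,t\sum_{b\ge1}\nu'(b)\varphi_2(bt/\lambda)\,dt,$$
with $\nu'$ periodic and $\varphi_2$ smooth of compact support. The same Mellin argument now meets poles at $s=2$ and $s=1$. It gives a multiple of $\lambda^4$ plus $O(\lambda^3)$.

Comparing the coefficients of $\lambda^{10/3}$ shows that $\mathcal B^\pm(\Phi)$ is $L_\Phi(1/3)$ times a constant independent of $\Phi$. Taking $\Phi=1$ identifies the constant. ∎

For a primitive Dirichlet character $\psi$, let $\psi_p$ be the associated characters of $\mathbb Q_p^\times$. Thus $\prod_p\psi_p=1$ on $\mathbb Q_{>0}$, and $\psi_p(p)=\psi(p)$ when $\psi_p$ is unramified. Put
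$$Z_p(\Theta,\psi)=\frac{1-\psi(p)p^{-1/3}}{1-p^{-1}}\int_{V(\mathbb Z_p)}\Theta(f)\psi_p(a)|a|_p^{-2/3}df.$$
Then $Z_p(1,\psi)$ is 1 if $\psi_p$ is unramified, and 0 otherwise.

Fourier inversion gives $\nu(a)=\sum_\psi\int_{\widehat{\mathbb Z}^\times}\nu(ua)\prod_p\psi_p(ua)\,du$. Sum this against $a^{-s}$, take out the factor $L(s,\psi)$, and continue to $s=1/3$. For a periodic product $\Phi=\prod_p\Theta_p$ we obtain the finite sum
$$L_\Phi(1/3)=\sum_\psi L(1/3,\psi)\prod_pZ_p(\Theta_p,\psi). \tag{3.5}$$

**Lemma 6.** *For $\Phi=\Phi_{n,\ell}$, and also for $\Phi=\mathbf 1_{\ell^2\mid\Delta}$,*
$$\mathcal A^\pm(\Phi)\ll\ell^{-2+\varepsilon},\qquad\mathcal B^\pm(\Phi)\ll(n\ell)^\varepsilon\ell^{-5/3}.$$
*The second bound holds even for the sum of the absolute values of the terms in (3.5).*

*Proof.* The first bound follows from (2.2) and (3.2).

For the second, let $p\notin P$, and let $\Theta$ be bounded, periodic modulo $p^2$, and supported on $p^2\mid\Delta$. A form with $p^2\mid\Delta$ lies in some $\Lambda_\alpha$ or vanishes to order three modulo $p$ at some $\alpha$. Fix $a$. Each $\alpha\ne(1:0)$ contributes measure $O(p^{-3})$ in $(b,c,d)$. The point $(1:0)$ contributes $O(p^{-2})$ if $p^2\nmid a$, and $O(p^{-1})$ otherwise. Hence $Z_p(\Theta,\psi)\ll p^{-5/3}$. If $\psi_p$ is ramified, the region $p^2\mid a$ contributes zero, and so $Z_p(\Theta,\psi)\ll p^{-2}$.

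This covers the primes dividing $\ell$. If $p\mid n$ and $p\notin P$, then $Z_p\ll1$ trivially. The restriction of $\Phi_p(\cdot,n)$ to $p^2\nmid\Delta$ is invariant under unit scalars, so again $Z_p\ll p^{-2}$ for ramified $\psi_p$.

By $H_p$-invariance, at most three restrictions of $\psi_p$ to $\mathbb Z_p^\times$ occur at each $p\notin P$. Boundedly many occur at $p\in P$, where $Z_p\ll1$. Now apply the convexity bound $L(1/3,\psi)\ll\operatorname{cond}(\psi)^{1/3+\varepsilon}$. ∎

## 4. Decomposing the local weights

Fix $p\notin P$. In this section $V=V(\mathbb Z_p)$, and $v$ denotes the valuation of the discriminant of the argument. Put $\chi_p(f)=\big(\frac{\Delta(f)}p\big)$. With the transform taken modulo $p$,
$$\chi_p^\vee=\pm\chi_p. \tag{4.1}$$
This is a case of the formula of Denef and Gyoja [DG]. It can be read off, including the vanishing on singular forms, from Mori's table in [TT3, §3], since $\chi_p=\mathbf 1_{(111)}-\mathbf 1_{(12)}+\mathbf 1_{(3)}$.

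**The case $v_p(n)=0$.** Let $\eta=\sum_\alpha\mathbf 1_{\Lambda_\alpha}$. Outside $pV$ this is the indicator function of the nonmaximal forms. It is at most 3 on $pV\setminus p^2V$, and equals $p+1$ on $p^2V$.

On maximal forms of type $(1^3)$ we have $\Delta\in-3p^2\mathbb Z_p^{\times2}$. So, by Lemma 4(c), the value $\Phi_p(f,n)-1$ on these forms depends only on $f$ modulo $p$. Let $\tau$ be the resulting function on the nonzero forms modulo $p$ with a triple root, extended by zero. Define $\rho_0$ by
$$\Phi_p(\cdot,n)-1=-\eta+\tau+\rho_0. \tag{4.2}$$
Then $\rho_0$ is supported on the union of $pV$ and the nonmaximal forms with a triple root modulo $p$. This set has measure $O(p^{-3})$, and $v\ge3$ on it. Moreover $\rho_0$ is $O(1)$ outside $p^2V$ and $O(p)$ on $p^2V$.

Taking $w_p$ to vanish on $p^2\mathbb Z_p$ shows that $-\mathbf 1_{p^2\mid\Delta}$ also has a decomposition (4.2).

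**The case $v_p(n)\ge1$.** Let $R(f)$ be the number of zeros of $f$ in $\mathbb P^1(\mathbb F_p)$. When $v\le1$, the value $\Phi_p(f,n)$ depends only on the type of $f$. On the types $(111),(12),(3),(1^21)$, the vector $(1,\chi_p,R,\mathbf 1_{v\ge1})$ takes the linearly independent values
$$(1,1,3,0),\quad(1,-1,1,0),\quad(1,1,0,0),\quad(1,0,2,1).$$
Hence
$$\Phi_p(\cdot,n)=c_0+c_1\chi_p+c_2R+c_3\mathbf 1_{v\ge1}+\rho_1, \tag{4.3}$$
with $c_i=O(1)$ and $\rho_1$ supported on $v\ge2$. The function $\rho_1$ is $O(1)$ outside $pV$ and $O(p)$ on $pV$.

Call $\eta,\tau,\rho_0,1,R,\mathbf 1_{v\ge1},\rho_1$ the *pieces* at $p$. The character $\chi_p$ is not a piece. All pieces are $H_p$-invariant, and so are their Fourier transforms.

Say that $\Theta$ has *shape* $(\mu,\kappa)$ if, on forms of nonzero discriminant,
$$\Theta=0\ \text{ when }v^\flat<\kappa-2,\qquad\text{and}\qquad|\Theta|^2\ll\mu\,p^{\beta(v)-\max(\kappa-v,0)}, \tag{4.4}$$
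with an absolute implied constant.

**Lemma 7.** *Each piece $\Theta$ is periodic modulo $p^e$ and has shape $(\mu,\kappa)$. Its transform modulo $p^e$ has shape $(\mu,\kappa')$, where $\kappa+\kappa'=4e$. The parameters are as follows.*

| $\Theta$ | $e$ | $\mu$ | $\kappa$ | $\kappa'$ | $\lvert\Theta\rvert^2\ll$ | $\lvert\Theta^\vee\rvert^2\ll$ |
|---|---|---|---|---|---|---|
| $\eta$ | 2 | $p^{-1}$ | 3 | 5 | $\mathbf 1_{v\ge2}+p^2\mathbf 1_{v\ge8}$ | $p^2\mathbf 1_{v\ge4}+p^4\mathbf 1_{v\ge8}$ |
| $\tau$ | 1 | $p^{-1}$ | 3 | 1 | $\mathbf 1_{v\ge2}$ | $\min(p^{v-2},1)$ |
| $\rho_0$ | 2 | $p^{-1}$ | 4 | 4 | $\mathbf 1_{v\ge3}+p^2\mathbf 1_{v\ge8}$ | $\mathbf 1_{v\ge2}\min(p^{v-3},p^2)$ |
| $1$ | 0 | $p$ | 0 | 0 | $1$ | $1$ |
| $R$ | 1 | $p$ | 1 | 3 | $1+p^2\mathbf 1_{v\ge4}$ | $p^2\mathbf 1_{v\ge2}+p^4\mathbf 1_{v\ge4}$ |
| $\mathbf 1_{v\ge1}$ | 1 | $p$ | 2 | 2 | $\mathbf 1_{v\ge1}$ | $\min(p^{v-1},p^2)$ |
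| $\rho_1$ | 2 | $p$ | 4 | 4 | $\mathbf 1_{v\ge2}+p^2\mathbf 1_{v\ge4}$ | $\mathbf 1_{v\ge2}\min(p^{v-2},p^4)$ |

*Proof.* We have $\beta(v)=0,0,2,2$ for $v=0,1,2,3$. Also $\beta(v)\ge4$ for $v\ge4$, and $\beta(v)\ge6$ for $v\ge8$. So the last two columns imply the stated shapes. The bounds for $\Theta$ follow from the descriptions above, since $v\ge4$ on $pV$ and $v\ge8$ on $p^2V$. It remains to prove the last column.

*The piece $\eta$.* We have $\eta^\vee=p\sum_\alpha\mathbf 1_{\Lambda_\alpha^\perp}$, with annihilators taken modulo $p^2$. For $\alpha=(1:0)$ the annihilator is given by $p^2\mid a$, $p^2\mid b$, $p\mid c$, and $v\ge4$ on it. A form outside $p^2V$ lies in at most one $\Lambda_\alpha^\perp$, because its primitive part must have a multiple root at $\alpha$.

*The piece $R$.* This is a sum of indicator functions of $p+1$ hyperplanes modulo $p$. Their annihilators are the lines spanned by cubes of linear forms. So $R^\vee$ equals $p$ on the nonzero forms with a triple root, $p(p+1)$ at zero, and 0 elsewhere.

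*The other pieces.* The constant piece is clear. The $\mathrm{GL}_2(\mathbb Z_p)$-orbit of a form of nonzero discriminant has measure $(1-p^{-1})(1-p^{-2})p^{-v}/|\mathrm{Stab}|$. So its $H_p$-orbit has measure $\gg p^{-v}$. Parseval's identity and the trivial bound give
$$|\Theta^\vee|^2\ll\min\Big(p^v\int|\Theta|^2,\ \ p^{4e}\Big(\int|\Theta|\Big)^2\Big).$$
For $\tau,\rho_0,\mathbf 1_{v\ge1},\rho_1$, both integrals are respectively $O(p^{-2})$, $O(p^{-3})$, $O(p^{-1})$, $O(p^{-2})$. This gives the four minima in the table.

*The supports of $\rho_0^\vee$ and $\rho_1^\vee$.* Let $M_\alpha=\{f\in pV:f(\alpha)\equiv0\bmod p^2\}$. Consider the forms that are nonzero modulo $p$ and have a multiple root at $\alpha$. By Lemma 4, on this set $\Phi_p(f,n)$ depends only on $f\bmod p$ and $f(\alpha)\bmod p^2$. So the restriction of $\Phi_p(\cdot,n)$ to this set is invariant under translation by $M_\alpha$. The same is true of $\mathbf 1_{\Lambda_\alpha}$ and of every function modulo $p$.

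Thus $\rho_0$ and $\rho_1$ are sums of functions each invariant under some $M_\alpha$. Their transforms are supported on $\bigcup_\alpha M_\alpha^\perp$. Every form in this union is a scalar multiple of a cube modulo $p$, and so has $v\ge2$. ∎

## 5. A mean value theorem

In this section and the next, $q$ runs over squarefree integers prime to $r$ and to $P$, and $\chi_q=\prod_{p\mid q}\chi_p$.

**Proposition 8.** *Let $r$ be squarefree and prime to $P$. Let $\Theta=\Theta_0\prod_{p\mid r}\Theta_p$, where $\Theta_0$ is $\Gamma$-invariant, periodic modulo $N_0$ and bounded by 1, and each $\Theta_p$ is a piece with parameters $e_p,\mu_p,\kappa_p,\kappa_p'$. Put $\mu=\prod\mu_p$. For $Q,T\ge1$,*
$$\sum_{q\le Q}\int_{-T}^T\big|\xi^\pm(\tfrac12+it,\Theta\chi_q)\big|^2dt\ll(QTr)^\varepsilon\,\mu\,r^{2\theta}(QT)^{2+2\theta}.$$

*Proof.* Write $\|\cdot\|$ for the $L^2$-norm in $(q,t)$ on the left side. Put
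$$U=QT,\qquad Y=U^2\prod p^{\kappa_p},\qquad Y'=U^2\prod p^{\kappa_p'},\qquad\mathcal K=\mu^{1/2}r^\theta U^{1+\theta}.$$
The function $\Theta\chi_q$ is periodic modulo $N=N_0q\prod p^{e_p}$. Since $\kappa_p+\kappa_p'=4e_p$,
$$N^4T^4\ll YY'. \tag{5.1}$$

*Step 1: dyadic blocks.* Let $a(D)$ be the coefficient of $|D|^{-s}$ in $\xi^\pm(s,\Theta)$. For $M\ge1$ and $|\operatorname{Re}z|\le1$, we claim that
$$\Big\|\sum_{M\le\pm D<2M}a(D)\Big(\frac Dq\Big)|D|^{-\frac12-it-z}\Big\|\ll(Mr)^\varepsilon M^{-\operatorname{Re}z}\,\mathcal K\,\max(1,M/Y)^{\frac{1+\theta}2}. \tag{5.2}$$
We use Gallagher's hybrid large sieve [G]:
$$\sum_{q\le Q}\ \sum_{\chi\bmod q\text{ primitive}}\int_{-T}^T\Big|\sum_jb_j\chi(j)j^{-it}\Big|^2dt\ll\sum_j(Q^2T+j)|b_j|^2.$$

Split the sum in (5.2) according to the valuations $v_p=v_p(D)$ for $p\mid r$. There are $O((Mr)^\varepsilon)$ parts. In each part, put $m=\prod p^{v_p}$ and apply the large sieve with $j=|D|/m$. By (4.4) and (3.3), the squared norm of that part is
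$$\ll(Mr)^\varepsilon M^{-2\operatorname{Re}z}\,\mu\,\Big(Q^2T+\frac Mm\Big)M^\theta\prod_{p\mid r}p^{-\max(\kappa_p-v_p,0)-\theta v_p^\flat}.$$
With $\lambda=\max(1,M/Y)$, we have
$$Q^2T+\frac Mm\le2\lambda U^2\prod p^{\max(\kappa_p-v_p,0)}.$$
The part vanishes unless $\kappa_p-v_p^\flat\le2$ for all $p\mid r$, and then
$$M^\theta\prod p^{-\theta v_p^\flat}\le(\lambda U^2r^2)^\theta.$$
This proves (5.2).

*Step 2: the dual blocks.* By the Chinese remainder theorem and (4.1),
$$(\Theta\chi_q)^\vee(f)=\pm\chi_q(f)\,\Theta_0^\vee(u_0f)\prod_{p\mid r}\Theta_p^\vee(u_pf).$$
Here $u_0$ is the inverse of $N/N_0$ modulo $N_0$, and $u_p$ is the inverse of $N/p^{e_p}$ modulo $p^{e_p}$.

By $H_p$-invariance, $\Theta_p^\vee(u_pf)$ depends on $u_p$ only modulo cubes. So the moduli $q$ fall into at most $N_03^{\omega(r)}$ classes, in each of which the factor following $\chi_q(f)$ is independent of $q$. Also $\Theta_0^\vee\ll1$. By Lemma 7, Step 1 applies in each class. Therefore (5.2) holds for the blocks of $\xi^{*\pm}(\cdot,(\Theta\chi_q)^\vee)$, with $Y'$ in place of $Y$.

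*Step 3: an approximate functional equation.* For $s=\frac12+it$ put
$$K_s(z)=\frac{e^{z^2}}z\cdot\frac{(s+z-1)(s+z-5/6)}{(s-1)(s-5/6)}.$$
Uniformly in $t$, we have $K_s(z)\ll_\varepsilon e^{-(\operatorname{Im}z)^2/2}$ for $\varepsilon\le|\operatorname{Re}z|\le1$. The kernel cancels both poles of $\xi$, so
$$\xi(s,\Theta\chi_q)=\frac1{2\pi i}\Big(\int_{(1)}-\int_{(-1)}\Big)\xi(s+z,\Theta\chi_q)\,Y^zK_s(z)\,dz.$$

In the first integral, expand the Dirichlet series into dyadic blocks. For the blocks with $M\le Y$, move the contour to $\operatorname{Re}z=\varepsilon$. By (5.2) and Minkowski's inequality, each has norm $\ll(Ur)^\varepsilon\mathcal K$. A block with $M>Y$, left on $\operatorname{Re}z=1$, has norm
$$\ll(Mr)^\varepsilon\mathcal K\,(Y/M)^{(1-\theta)/2}.$$
The sum over all blocks is $\ll(Ur)^\varepsilon\mathcal K$.

In the second integral, apply (3.4). By (5.1), for $-1\le\operatorname{Re}z<0$,
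$$N^{2-4(s+z)}G(s+z)\,Y^z\ll\big(Y'(1+|z|)^4\big)^{-\operatorname{Re}z}.$$
Expand $\xi^*(1-s-z,\cdot)$ into dyadic blocks, and move those with $M\le Y'$ to $\operatorname{Re}z=-\varepsilon$. By Step 2, the same calculation gives norm $\ll(Ur)^\varepsilon\mathcal K$. ∎

Define
$$\mathcal I(\Phi,T)=\int_{\mathbb R}\frac{|\xi^\pm(\frac12+it,\Phi)|}{(1+|t|)(1+|t|/T)^2}\,dt.$$
This is increasing in $T$. Splitting dyadically in $t$ and applying Cauchy–Schwarz and Proposition 8 gives
$$\sum_{Q\le q<2Q}\frac{\mathcal I(\Theta\chi_q,T)}q\ll(QTr)^\varepsilon\mu^{1/2}r^\theta(QT)^{1/2+\theta}. \tag{5.3}$$

## 6. Proof of Theorem 2

Fix the sign and drop it from the notation. Put
$$Z=X^{1/(3+2\theta)},\qquad Y_n=\frac{4X}{n^2},\qquad\mathcal N(\Phi;Y)=\sum_{\substack{f\in\Gamma\backslash V(\mathbb Z)\\0<\pm\Delta(f)\le Y}}\frac{\Phi(f)}{|\Gamma_f|}.$$

**Truncation.** The group $\Gamma_f$ is trivial unless $\Delta(f)$ is a square. By (3.1), the number of pairs $(n,f)$ with square discriminant at most $Y_n$ is $O(X^{1/2+\varepsilon})$. By (2.2) and (3.2),
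$$\sum_{n\ell>Z}|\mathcal N(\Phi_{n,\ell};Y_n)|\ll X^{1+\varepsilon}/Z.$$
So Lemma 3 gives
$$\sum_{0<\pm k\le X}w(k)S(k)=\sum_{n\ell\le Z}\mathcal N(\Phi_{n,\ell};Y_n)+O(X^{1+\varepsilon}/Z). \tag{6.1}$$

**Smoothing.** For each pair with $n\ell\le Z$, put $T=Z/(n\ell)\geq 1$. Choose a smooth nonincreasing function $W$ that equals 1 on $[0,1]$, vanishes beyond $1+1/T$, and satisfies $W^{(j)}\ll_jT^j$. Put $W_-(x)=W((1+1/T)x)$, so that $W_-\le\mathbf 1_{[0,1]}\le W$.

The Mellin transforms of $W$ and $W_-$ equal $1/s+O(1/T)$ at $s=1$ and $s=5/6$. On $\operatorname{Re}s=1/2$ they are $\ll|s|^{-1}(1+|s|/T)^{-2}$.

Replace the sharp cutoff in $\mathcal N(\Phi_{n,\ell};Y_n)$ by $W(|\Delta|/Y_n)$. By (2.2), the change is at most $2^{\omega(\ell)}$ times the count of $\mathbf 1_{\ell^2\mid\Delta}$ with cutoff $W-W_-$. Evaluate both smooth counts by Mellin inversion, moving to $\operatorname{Re}s=1/2$. Using Lemma 6 and $Y_n/\ell^2\ge1$, we obtain
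$$\begin{aligned}\mathcal N(\Phi_{n,\ell};Y_n)={}&\mathcal A(\Phi_{n,\ell})Y_n+\tfrac65\mathcal B(\Phi_{n,\ell})Y_n^{5/6}\\&+O\Big(\frac{X^{1+\varepsilon}}{Zn\ell}+\frac{X^{1/2+\varepsilon}}n\,\mathcal I(\mathbf 1_{\ell^2\mid\Delta},T)+\frac{X^{1/2}}n\,\mathcal I(\Phi_{n,\ell},T)\Big).\end{aligned} \tag{6.2}$$

**The first two errors.** The first sums to $O(X^{1+\varepsilon}/Z)$. For the second, expand $\mathbf 1_{\ell^2\mid\Delta}$ by (4.2), and use (5.3) with $Q=1$, $r=\ell$ and $\mu=1/\ell$. The total is
$$\ll X^{1/2+\varepsilon}\sum_{n\ell\le Z}n^{-1}\ell^{\theta-1/2}\Big(\frac Z{n\ell}\Big)^{1/2+\theta}\ll X^{1/2+\varepsilon}Z^{1/2+\theta}.$$

**The third error.** Expand $\Phi_{n,\ell}$ by (4.2) and (4.3). This gives $O(X^\varepsilon)$ terms $\Theta\chi_q$ of the kind in Proposition 8, with coefficients $O(X^\varepsilon)$. Here $q$ is the product of the primes at which $\chi_p$ is selected in (4.3). Let $r'$ be the product of the other primes outside $P$ that divide $n$. Then
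$$r=\ell r',\qquad\mu=r'/\ell,\qquad\frac1n\le\frac9{qr'},\qquad T\le\frac{9Z}{qr}.$$

For given $q$ and $r$, there are $O(X^\varepsilon)$ possible pairs $(n,\ell)$.

For given $r$, only $O(X^\varepsilon)$ functions $\Theta$ occur, even as $q$ varies. Indeed, $\Theta$ is determined by the selection of pieces together with the following data at the primes $p\mid r$ and $p\in P$: the valuation $v_p(n)$, and the class of the unit part of $n$ in a group of bounded order.

Fix $r$, the factorization $r=\ell r'$, the function $\Theta$, and a dyadic range $Q\le q<2Q$. Apply (5.3) with $9Z/(Qr)$ in place of $T$. The contribution is
$$\ll X^{1/2+\varepsilon}\cdot\frac1{r'}\Big(\frac{r'}\ell\Big)^{1/2}r^\theta\Big(\frac Zr\Big)^{1/2+\theta}=\frac{X^{1/2+\varepsilon}Z^{1/2+\theta}}r.$$
Summing over all these choices, with $r\le9Z$, gives $O(X^{1/2+\varepsilon}Z^{1/2+\theta})$.

**Conclusion.** By the choice of $Z$, we have $X^{1/2}Z^{1/2+\theta}=X/Z$. By Lemma 6, extending the main terms of (6.2) to all $(n,\ell)$ costs
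$$\ll X^\varepsilon\big(XZ^{-1}+X^{5/6}Z^{-2/3}\big)\ll X^{1+\varepsilon}/Z.$$
This proves Theorem 2, with the absolutely convergent sums
$$A^\pm(w)=4\sum_{n,\ell}\frac{\mathcal A^\pm(\Phi_{n,\ell})}{n^2},\qquad B^\pm(w)=\frac65\,4^{5/6}\gamma^\pm\sum_{n,\ell}\frac{L_{\Phi_{n,\ell}}(1/3)}{n^{5/3}}. \tag{6.3}$$
∎

## 7. The secondary coefficient

Now take $w=1$, $P=\{2,3\}$ and $\theta=5/18$. Comparison with (1.1) gives $A^\pm(1)=A^\pm$. To finish the proof of Theorem 1, we evaluate $B^\pm=B^\pm(1)$ and determine its sign.

### 7.1 Evaluation

Insert (3.5) into (6.3). Lemma 6 justifies all rearrangements. For fixed $n$ and $\psi$, the sum over $\ell$ gives $L(1/3,\psi)\prod_pZ_p(\Phi_p(\cdot,n),\psi)$.

Every $\Phi_p(\cdot,n)$ is now $H_p$-invariant, so only characters with $\psi^3=1$ survive. Also $\Phi_p(uf,un)=\Phi_p(f,n)$ for units $u$, and $\prod_p\psi_p(n)=1$. So the sum over $n$ factors over the primes. We obtain (1.2) and $B^-=\sqrt3B^+$, with
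$$J_p(\psi)=\int_{\mathbb Q_p^\times}Z_p(\Phi_p(\cdot,n),\psi)\,\overline{\psi_p}(n)|n|_p^{5/3}d^\times n,$$
where $\mathbb Z_p^\times$ has measure 1.

Give each residue disc of $\mathbb P^1(\mathbb Z_p)$ measure $1/p$. Evaluating $f$ on primitive vectors, put
$$\Omega(f)=\int_{\mathbb P^1(\mathbb Z_p)}\psi_p(f)|f|_p^{-2/3},\qquad\Sigma(f)=\int_{\mathbb Q_p^\times}\Phi_p(f,n)\overline{\psi_p}(n)|n|_p^{5/3}d^\times n.$$
Averaging over $\mathrm{SL}_2(\mathbb Z_p)$ replaces $\psi_p(a)|a|_p^{-2/3}$ by $\Omega(f)/(1+p^{-1})$. Hence, with the masses $m_{\rm type}$ from (2.1),
$$J_p(\psi)=(1-\psi(p)p^{-1/3})(1-p^{-1})\sum_{\rm types}m_{\rm type}\cdot\operatorname{mean}_{\rm type}(\Omega\Sigma). \tag{7.1}$$

**Unramified $\psi_p$.** Put $u=\psi(p)p^{-1/3}$, so that $u^3=1/p$ and $u^5=\overline\psi(p)p^{-5/3}$. A residue disc contributes $u^3$ to $\Omega$ if it is not a root, $u+u^2+u^3$ if it is a simple root, and $u$ if it is a multiple root. So on the five types $\Omega$ equals
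$$(1+u)^3,\quad(1+u)(1+u^2),\quad1+u^3,\quad(1+u)^2,\quad1+u.$$

By Lemma 4, $\Sigma=1/(1-u^5)$ on the types with a simple root, and $\Sigma=1/(1-u^{15})$ on type $(3)$. There is one adjustment. For $p=2$ and the three unramified types, integrality of $k$ removes the term $v_2(n)=0$.

On type $(1^3)$, the mean of $\Sigma$ is $\sigma_p/(1-u^{15})$, where
$$\sigma_p=\begin{cases}1+u^5&p\equiv2\pmod3,\\(1+u^5)/3&p\equiv1\pmod3,\\(3u^{-10}+19+18u^5)/27&p=3.\end{cases}$$
For $p\ne3$ this follows from Lemma 4(c). For $p=3$, Lemma 4(d) gives the following table. Its last two columns give the proportion of soluble classes $n$ among those of a given valuation.

| case | probability | $v_3(n)\equiv0\pmod 3$ | $v_3(n)\equiv1\pmod 3$ |
|---|---|---|---|
| $c\not\equiv0$ | $2/3$ | $2/3$ | $1$ |
| $c\equiv0,\ b+d\not\equiv0$ | $2/9$ | $1$ | $1/3$ |
| $c\equiv b+d\equiv0$ | $1/9$ | $1/3$ | $1/3$ |

No class with $v_3(n)\equiv2$ is soluble. In the first row $v_3(\Delta)=3$, so integrality of $k$ means $v_3(n)\ge-1$. In the other rows $v_3(\Delta)\in\{4,5\}$, so it means $v_3(n)\ge-2$. This gives $\sigma_3$.

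Put $\delta=1$ for $p=2$ and $\delta=0$ otherwise. Then (7.1) becomes
$$J_p(\psi)=(1-u^2)(1-u^3)\left[\frac{\frac13u^{5\delta}(2+u+2u^2)+u^3+u^4}{1-u^5}+\frac{\frac13u^{15\delta}(1-u+u^2)+u^6\sigma_p}{1-u^{15}}\right]. \tag{7.2}$$

**Ramified $\psi_p$.** Here $p=3$ or $p\equiv1\pmod3$. We have $\Sigma=0$ except on type $(1^3)$, since elsewhere $\Phi_p(f,n)$ does not depend on the unit part of $n$.

If $p\equiv1\pmod3$, then
$$\Omega=\psi_p(a)+p^{-1/3}\psi_p(pd),\qquad\Sigma=\frac{\overline{\psi_p}(a)+p^{-5/3}\overline{\psi_p}(pd)}{3(1-p^{-5})}.$$
The cross terms in the product vanish on averaging over $d$.

If $p=3$, we compute the mean of $(1-3^{-5})\Omega\Sigma$ in each row of the table.

* In the first row only the unit values of $f$ contribute. They give $(1+2\zeta^c)(1+\zeta^{-c})/9$ with $\zeta=\psi_3(4)$. The mean is $1/6$.
* In the second row only the values of valuation one contribute. They give $3^{-1/3}\cdot\frac13\cdot3^{10/3}=9$.
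* In the third row both contribute, and the cross terms vanish on averaging over $d$. The mean is $9+1/3$.

The overall mean is $85/27$. Therefore, for ramified $\psi_p$,
$$J_3(\psi)=\frac{85}{363},\qquad J_p(\psi)=\frac{(1-p^{-1})(1+p^{-2})}{3p^2(1-p^{-5})}\quad(p\equiv1\bmod3). \tag{7.3}$$

### 7.2 The sign

We show that the trivial character dominates (1.2).

For $p\ge5$ and unramified $\psi_p$, formula (7.2) rearranges to $J_p(\psi)=(1-p^{-2})(1-\mathcal E_p)$, where
$$\mathcal E_p=\frac{u^5}{1-u^{15}}\left[\frac{(1-u)(1+u^5)}3+\frac{u(1-u^2)}{1+u^3}\big(1+u^5+u^{10}-\sigma_p\big)\right].$$
For $p=5$, the two terms in brackets have absolute values at most $0.57$ and $0.01$. For $p\ge7$, they are at most $0.528$ and $0.463$. Hence $|\mathcal E_p|\le p^{-5/3}$. For ramified $\psi_p$ with $p\ge7$, (7.3) gives $J_p(\psi)\le(1-p^{-2})/(3p^2)$.

At the small primes, substitution in (7.2) gives $J_2(1)=0.421\ldots$ and $J_3(1)=1.024\ldots$. When $\psi(p)$ is a primitive cube root of unity, it gives $|J_2(\psi)|=0.333\ldots$ and $|J_3(\psi)|=0.924\ldots$. Also $85/363<0.23\,J_3(1)$. Finally, $\zeta(5/3)=2.1235\ldots$ gives $\prod_{p\ge5}(1-p^{-5/3})^{-2}<1.5$.

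Put $J=\prod_pJ_p(1)>0$. For $\psi$ of conductor $\mathfrak f$, these estimates give
$$\prod_p|J_p(\psi)|\le1.5\,J\prod_{p\mid\mathfrak f}b_p,\qquad b_3=0.23,\quad b_p=\frac1{3p^2}\ \ (p\ge7).$$

A nontrivial cubic character is even, so its partial sums are at most $\mathfrak f/4$ in absolute value. By partial summation,
$$|L(1/3,\psi)|\le\frac13\int_0^\infty\min(t,\mathfrak f/4)\,t^{-4/3}dt<0.6\,\mathfrak f^{2/3}.$$
For the two characters of conductor 9 we use instead the value $|L(1/3,\psi)|=0.269\ldots<0.3$.

Each conductor is $m$ or $9m$, where $m$ is a product of distinct primes congruent to 1 modulo 6. There are two choices of local character on the units at each ramified prime. By convexity,
$$\sum_{p\equiv1\,(6)}p^{-4/3}\le\int_{1/2}^\infty(6x+1)^{-4/3}dx<0.315,$$
so $\prod_{p\equiv1\,(6)}(1+\frac23p^{-4/3})-1<0.234$. It follows that
$$\sum_{\psi\ne1}\Big|L(1/3,\psi)\prod_pJ_p(\psi)\Big|\le1.5\,J\Big[2(0.23)(0.3)+0.6\big(1+2(0.23)9^{2/3}\big)(0.234)\Big]<0.84\,J.$$
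The trivial character contributes $\zeta(1/3)J<-0.97\,J$. Hence $B^+<0$, and Theorem 1 is proved. ∎
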